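\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\T{\top}
\def\HS{\mathrm{HS}}
\def\Cov{\mathrm{Cov}}
\def\diag{\mathrm{diag}}
\def\tr{\mathrm{tr}}
\def\ii{\mathbf i}
\def\1{\mathbf 1}
\def\cE{\mathcal E}
\allowdisplaybreaks

\title{Normal approximation on rectangles for polynomials\\ with arbitrary covariance, with an application to\\ variance components testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive finite sample normal approximation bounds, uniform over rectangles, for high-dimensional vectors of polynomials in independent random variables. The correlations between the polynomials are unrestricted. For $d$ standardized Gaussian polynomials of degree at most $q\ge2$, the error is at most $C_q\,\delta\log^{(q+1)/2}(ed/\delta)\log(e/\delta)$, where $\delta$ is the largest operator norm of a matrix unfolding of the coefficients. An example shows that both the linear dependence on $\delta$ and the exponent $(q+1)/2$ are necessary. A similar upper bound holds for multilinear polynomials in sub-Gaussian variables. For quadratic forms with $N$ eigenvalues of comparable size, the best available rate improves from $N^{-1/4}$ to $N^{-1/2}$, up to logarithms. Such an improvement was recently obtained for sums of independent vectors; here it is obtained in every degree. Part of the proof resembles the exchangeable pair and embedding argument that Dicker and Erdogdu (2015) used for quadratic forms.
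\end{abstract}

\section{Introduction}

Let $\zeta_1,\dots,\zeta_n$ be independent random variables, and let $F=(F_1,\dots,F_d)^\T$ be a vector of polynomials in these variables, each with mean 0, variance 1 and degree at most $q$. Write $\Sigma=\Cov(F)$ and let $Z\sim N(0,\Sigma)$. Simultaneous inference based on $F$ relies on the smallness of
\[
\rho(F)=\sup_{\mathcal R}|\P(F\in \mathcal R)-\P(Z\in \mathcal R)|,
\]
where $\mathcal R$ ranges over products of $d$ intervals. In applications $d$ is large, and $\Sigma$ is often singular or nearly so. This happens, for instance, when one quadratic test statistic is computed over a fine grid of tuning parameters. This paper concerns the rate at which $\rho(F)$ vanishes when nothing is assumed about $\Sigma$.

For normalized sums of $N$ independent vectors, the question has a long history, beginning with Chernozhukov, Chetverikov and Kato (2013). Up to logarithms, the rate $N^{-1/4}$ was proved for general $\Sigma$ (Chernozhukov et al., 2022), and the rate $N^{-1/2}$ for well-conditioned $\Sigma$ (Chernozhukov, Chetverikov and Koike, 2023). The gap between the two was recorded as an open problem by Fang et al.\ (2023). It was narrowed by Gao and Zhang (2026) and then closed: $N^{-1/2}$ holds without restrictions on the correlations (Aronow and Lopatto, 2026; Chernozhukov et al., 2026; Lopes and Masini, 2026). Su and Sun (2026) treat martingales, under a condition on the correlations.

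To our knowledge, the same gap has remained open in every degree $q\ge2$. High-dimensional versions of the fourth moment theorem of Nualart and Peccati (2005) are due to Koike (2019, 2023). For multiple Wiener integrals with fourth cumulants at most $\kappa$, Koike's estimates and the Stein kernel bound of Chernozhukov et al.\ (2022) give
\begin{equation}\label{old}
\rho(F)\le C_q\,\kappa^{1/4}\log^{(q+1)/2}(ed).
\end{equation}
The order $\kappa^{1/2}$ is available only when the smallest eigenvalue of $\Sigma$ is bounded below (Fang and Koike, 2021), or when the pairwise correlations stay away from $\pm1$ (Fang et al., 2023). A quadratic form with $N$ eigenvalues of comparable size has $\kappa\asymp1/N$, so these are again the rates $N^{-1/4}$ and $N^{-1/2}$. The results for sums do not resolve the matter, because non-commuting quadratic forms cannot be diagonalized simultaneously.

Theorems \ref{thm:main} and \ref{thm:gauss} close this gap, up to logarithmic factors. The error turns out to be governed by an operator norm $\delta$, which is of order $N^{-1/2}$ in the example above. Theorem \ref{thm:lower} is a lower bound. When $d\ge1/\delta$, it matches Theorem \ref{thm:gauss} apart from a single factor $\log(e/\delta)$, which we have not been able to remove.

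A related result is the normal approximation theorem of Dicker and Erdogdu (2015). They resample one coordinate and, following Reinert and R\"ollin (2009), adjoin auxiliary statistics so that the resampling identities form a triangular system. Their bound permits singular $\Sigma$, but it concerns smooth test functions and grows polynomially in the number of forms. We adjoin all partial derivatives of $F$, and we solve the triangular system inside a random quadratic form that dominates the third derivatives of the test function. As a result, the conditional covariance of the exchangeable pair never has to be compared with $\Sigma$ entry by entry. That comparison is the source of the loss in \eqref{old}.

Several ingredients are borrowed. Operator norms of second derivatives entered Stein's method with Chatterjee (2009), and $\delta$ is essentially the eigenregularity parameter of De and Servedio (2014). We use soft-max smoothing, as in Chernozhukov, Chetverikov and Kato (2013), and the zero-bias identity of Goldstein and Reinert (1997). Lemma \ref{lem:ridge} uses the normal cone argument of Nazarov (2003), which Fang et al.\ (2023) extended to faces of lower dimension. The Gaussian estimates in Appendix \ref{app:main} may have counterparts in the recent papers on sums; the step specific to $q\ge2$ is Lemma \ref{lem:stein}.

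Notation is fixed in Section 2, and Section 3 contains the main results. Section 4 gives an application to random-effects models. All proofs are in the Appendices.

\section{Notation}

We write $[n]=\{1,\dots,n\}$. For vectors, $|x|$ is the Euclidean norm, inequalities are coordinatewise, $e_k$ is the $k$-th basis vector, and $\1=(1,\dots,1)^\T$. For matrices, $\|\cdot\|$ is the operator norm, $\langle A,B\rangle=\tr(A^\T B)$, and $\preceq$ is the positive semidefinite order. We put $A[x,y]=x^\T Ay$ and $A[x]=A[x,x]$. The derivative in direction $x$ is $\partial_x$, and $\partial_k=\partial_{e_k}$. The sub-Gaussian norm is $\|\zeta\|_{\psi_2}=\sup_{p\ge1}p^{-1/2}\|\zeta\|_{L_p}$.

Let $A=(A(\ii))_{\ii\in[n]^a}$ be a symmetric array, with Euclidean norm $\|A\|_\HS$. For $1\le r<a$, its $r$-th \emph{unfolding} is the $n^r\times n^{a-r}$ matrix with the same entries. Let $\|A\|_\flat$ be the largest operator norm of an unfolding, with $\|A\|_\flat=0$ when $a=1$. Thus $\|A\|_\flat=\|A\|$ when $a=2$. Throughout, $C$ and $c$ are positive constants that depend only on $q$ and on the sub-Gaussian bound $\gamma$ below, and that may change from line to line.

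\section{Results for polynomials}

\subsection{Multilinear polynomials}

Assume that $\zeta_1,\dots,\zeta_n$ are independent, with mean 0, variance 1 and $\|\zeta_i\|_{\psi_2}\le\gamma$. Consider
\begin{equation}\label{poly}
F_k=\sum_{a=1}^qF_k^a,\qquad F_k^a=\sum_{\ii\in[n]^a}A_k^a(\ii)\,\zeta_{i_1}\cdots\zeta_{i_a},\qquad k\in[d],
\end{equation}
where each $A_k^a$ is symmetric and vanishes whenever two indices coincide. We standardize so that $\mathrm{Var}(F_k)=\sum_aa!\|A_k^a\|_\HS^2=1$, and we define
\[
\delta=\max_{k,a}\|A_k^a\|_\flat,\qquad \tau=\max_{k,a,i}\|A_k^a(i,\cdot)\|_\HS,\qquad\theta=\max(\delta,\tau)\in(0,1].
\]
Up to constants, $\tau^2$ is the largest influence of a single variable. If there are no linear terms, then $\tau\le\delta$.

\begin{thm}\label{thm:main}
Let $F$ be as in \eqref{poly} and put $L=\log(ed/\theta)$. Then
\[
\rho(F)\le C\left\{\delta L^{(q+1)/2}+\tau L^{(q+2)/2}\right\}\log(e/\theta).
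\]
\end{thm}

Theorem \ref{thm:main} is proved in Appendix \ref{app:main}. The bound does not involve $n$ or the off-diagonal entries of $\Sigma$, and the $\zeta_i$ may be discrete, skewed and differently distributed. The case $q=1$ is not new; the papers on sums cited above cover it and are sharper in the logarithms.

\subsection{Gaussian polynomials}

For standard normal variables $g_1,\dots,g_n$, repeated indices may be allowed and the term involving $\tau$ disappears. Every centered polynomial of degree at most $q$ has a unique expansion $\sum_{a=1}^qI_a(A^a)$, where $A^a$ is a symmetric array and $I_a$ is the multiple Wiener integral. For example, $I_2(A)=g^\T Ag-\tr(A)$.

\begin{thm}\label{thm:gauss}
Let $q\ge2$, and suppose that $F_k=\sum_{a=1}^qI_a(A_k^a)$ has variance 1 for each $k\in[d]$. If $\delta=\max_{k,a}\|A_k^a\|_\flat>0$, then
\[
\rho(F)\le C\,\delta\,\log^{(q+1)/2}(ed/\delta)\,\log(e/\delta).
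\]
\end{thm}

The proof is in Appendix \ref{app:gauss}. To compare with \eqref{old}, suppose that each $F_k$ lies in the $q$-th chaos. Its fourth cumulant is then comparable to the largest value of $\tr\{(MM^\T)^2\}$ over unfoldings $M$ of $A_k^q$ (Nualart and Peccati, 2005), so that
\[
c\,\kappa^{1/2}\le\delta\le C\kappa^{1/4}.
\]
Hence Theorem \ref{thm:gauss} is never weaker than \eqref{old} by more than logarithmic factors. When the singular values are of comparable size, $\delta\asymp\kappa^{1/2}$ and the rate is squared.

\subsection{Lower bound}

\begin{thm}\label{thm:lower}
For each $q\ge2$ there is a $d_0$ with the following property. For all $d\ge d_0$ and $0<\delta\le1$, there are $F_k=I_q(A_k)$, $k\in[d]$, with variance 1 and $\|A_k\|_\flat\le\delta$, such that
\[
\rho(F)\ge c\min\left\{1,\ \delta\log^{(q+1)/2}d\right\}.
\]
\end{thm}

The construction is given in Appendix \ref{app:lower}. Its fourth cumulants are $O(\delta^4)$, so the exponent $1/4$ in \eqref{old} cannot be increased. A faster rate for general $\Sigma$ therefore has to be expressed through a finer quantity than $\kappa$.

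\section{Testing many variance components}

Consider the random-effects model $y=X_1b_1+\dots+X_db_d+\epsilon\in\R^n$, with fixed matrices $X_k$ and centered random vectors $b_k$. In genetics, the $X_k$ may represent overlapping groups of markers, or different weightings of one group. We wish to test the hypothesis $H_0$ that all of the $b_k$ vanish. Assume that the $\epsilon_i$ are independent, with mean 0, common unknown variance $\sigma^2$, and $\|\epsilon_i/\sigma\|_{\psi_2}\le\gamma$.

Let $K_k\ne0$ be the matrix $X_kX_k^\T$ with its diagonal set to zero. The statistics
\[
T_k=\frac{y^\T K_ky}{\sqrt2\,\hat\sigma^2\|K_k\|_\HS},\qquad\hat\sigma^2=\frac{|y|^2}n,
\]
are of the type introduced by Haseman and Elston (1972); we set $T_k=0$ if $y=0$. Let $Z$ be centered normal with covariances $\tr(K_kK_l)/(\|K_k\|_\HS\|K_l\|_\HS)$. These do not depend on the error distribution, so quantiles of $\max_kZ_k$ can be simulated.

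\begin{prop}\label{prop:test}
Let $\delta=\max_k\|K_k\|/\|K_k\|_\HS$. Under $H_0$,
\[
\sup_{t\in\R}\left|\P\left(\max_kT_k\le t\right)-\P\left(\max_kZ_k\le t\right)\right|\le C\delta\log^2(ed/\delta)\log(e/\delta).
\]
\end{prop}

Proposition \ref{prop:test} is proved in Appendix \ref{app:test}. If each $K_k$ has stable rank at least $N$, then the size of the max-test is accurate to order $N^{-1/2}$, up to logarithms, however much the groups overlap.

\section{Discussion}

We have determined the worst-case rate of normal approximation on rectangles for Gaussian polynomials, up to logarithmic factors in $1/\delta$, and obtained a parallel upper bound for multilinear polynomials. Three points are left open. The final logarithmic factor in Theorems \ref{thm:main}--\ref{thm:gauss} comes from adding up the errors at all smoothing scales, and the results for sums suggest that it can be removed. We have not shown that the power of $L$ multiplying $\tau$ is optimal when $q\ge2$. Finally, for non-Gaussian variables we do not treat terms with repeated indices, such as the diagonal of a quadratic form.

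\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Replacing $F$ by $(F,-F)$ and taking limits in the endpoints, we see that it suffices to bound $|\P(F\le u)-\P(Z\le u)|$ for $u\in\R^d$. We will use Nazarov's inequality (Chernozhukov, Chetverikov and Kato, 2017):
\begin{equation}\label{naz}
\P(Z\le u+t\1)-\P(Z\le u)\le t\left(\sqrt{2\log d}+2\right),\qquad t\ge0.
\end{equation}
For $\ii\in[n]^m$, let $D_\ii$ denote the partial derivative of a polynomial with respect to $\zeta_{i_1},\dots,\zeta_{i_m}$. By multilinearity, $D_lF$ and $D_{l\ii}F$ do not depend on $\zeta_l$.

\subsection{The size of the derivatives}

For $1\le m<a$, let $M_k^{a,m}$ be the matrix $(D_{l\ii}F_k^a)$, with rows $l\in[n]$ and columns $\ii\in[n]^m$.

\begin{lemma}\label{lem:event}
There is a $C_1\ge1$, depending only on $q,\gamma$, such that for $\eta=C_1\{\delta L^{(q-2)/2}+\tau L^{(q-1)/2}\}$ the event
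\[
\cE=\left\{\max_{k,a,m}\|M_k^{a,m}\|\le\eta,\ \ \max_{k,a,l}|D_lF_k^a|\le\eta\right\}
\]
satisfies $\P(\cE^c)\le Ce^{-12L}$.
\end{lemma}

\begin{proof}
Let $p\ge2$, and let $S_p$ denote the Schatten norm. The noncommutative Khintchine inequality (Pisier, 2003, Section 9.8) states that $(\E\|\sum_jg_jB_j\|_{S_p}^p)^{1/p}$ is at most $C\sqrt p$ times the larger $S_p$ norm of the block row and the block column formed by the matrices $B_j$.

The matrix $M_k^{a,m}$ is a homogeneous multilinear polynomial of degree $a-m-1\le q-2$. By decoupling (de la Pe\~na and Montgomery-Smith, 1995), symmetrization and the contraction principle (Ledoux and Talagrand, 1991, Chapter 4), its $L_p(S_p)$ norm is at most $C$ times that of the decoupled Gaussian version. Apply the Khintchine inequality to each Gaussian vector in turn, as in Haagerup and Pisier (1993). Each application moves one index to the rows or to the columns, so the procedure ends with unfoldings of $A_k^a$. These have operator norm at most $\delta$ and Hilbert--Schmidt norm at most 1. Hence
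\[
\E\|M_k^{a,m}\|^p\le\{Cp^{(q-2)/2}\}^p\delta^{p-2}.
\]
The same argument with $1\times1$ matrices shows that a real multilinear polynomial $U$ of degree $a\le q$ satisfies
\begin{equation}\label{hyper}
\|U\|_{L_p}\le Cp^{a/2}\|U\|_{L_2}.
\end{equation}
Therefore $\sum_l\E|D_lF_k^a|^p\le\{Cp^{(q-1)/2}\}^p\tau^{p-2}$. Take $p=2+15L$ and $C_1$ large, and note that $\eta\ge\theta$. Markov's inequality gives $\P(\cE^c)\le Cd\,p^q\theta^{-2}e^{-15L}\le Ce^{-12L}$.
\end{proof}

\subsection{Resampling and embedding}

Let $P$ be a bounded $C^1$ function on $\R^d$ whose values are symmetric $d\times d$ matrices. Let $R_1,\dots,R_d$ be continuous functions with positive semidefinite values, and put $R=\sum_kR_k$. We say that $P$ is \emph{controlled by} $(R_k)$ if, at every point and for all $k,x,y,z$,
\begin{gather}
|\partial_kP[y]|\le R_k[y],\qquad|\partial_xP[e_k,y]|\le(R_k[x]R_k[y])^{1/2},\label{c1}\\
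R_k(z+x)\preceq e^{c_0\|x\|_\infty}R_k(z),\qquad R[x]\le c_0\|x\|_\infty^2.\label{c2}
\end{gather}
Here $c_0$ is an absolute constant, large enough for the two examples in Section \ref{sec:soft}. The first inequality in \eqref{c1} implies $|\partial_kP[v,y]|\le(R_k[v]R_k[y])^{1/2}$. Thus
\begin{equation}\label{c3}
|\partial_xP[v,y]|\le\|x\|_\infty(R[v]R[y])^{1/2}.
\end{equation}
If $P$ is a Hessian, the second inequality in \eqref{c1} follows from the first, by symmetry of third derivatives.

\begin{lemma}\label{lem:stein}
Let $\varphi\in C^3(\R^d)$ have bounded gradient, and let $G$ take positive semidefinite values. Suppose that $\nabla^2\varphi$ and $G$ are both controlled by $(R_k)$, and that $R\preceq c_0G$. There is an $\varepsilon\in(0,1]$, depending only on $q,\gamma$, such that for $0<s\le\varepsilon/\eta$ and $Y=sF$,
\begin{equation}\label{stein}
\left|\E\{Y^\T\nabla\varphi(Y)\}-s^2\E\langle\Sigma,\nabla^2\varphi(Y)\rangle\right|\le Cs^3\eta\,\E\langle\Sigma,G(Y)\rangle+Cs^3\theta^6.
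\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=s\eta\le1$ and $Y^a=sF^a$. For $m\ge1$, define
\[
T_m^{ab}(P)=\E\sum_{\ii\in[n]^m}P(Y)[D_\ii Y^a,D_\ii Y^b],\qquad S(P)=\sum_{a=1}^q\sum_{m=1}^aT_m^{aa}(P).
\]
The top derivatives are deterministic, and $T_a^{aa}(P)=a!\,\E\langle\Cov(Y^a),P(Y)\rangle$. Write $\mathcal O$ for any quantity bounded in absolute value by $C\lambda S(R)+Cs^3\theta^6$. We claim that, for $P$ controlled by $(R_k)$,
\begin{equation}\label{tri}
(a-m)T_m^{ab}(P)=T_{m+1}^{ab}(P)+\mathcal O,\qquad1\le m<a.
\end{equation}

Let $\zeta_l'$ be an independent copy of $\zeta_l$. By exchangeability, for smooth $\psi$ with $\psi'$ of polynomial growth,
\[
\E\{\zeta_l\psi(\zeta_l)\}=\tfrac12\E[(\zeta_l-\zeta_l')\{\psi(\zeta_l)-\psi(\zeta_l')\}]=\E\psi'(\zeta_l^*).
\]
Here $\zeta_l^*$ is uniform between $\zeta_l$ and $\zeta_l'$, under their joint law reweighted by $(\zeta_l-\zeta_l')^2/2$. We realize $\zeta_l^*$ independently of $\zeta_1,\dots,\zeta_n$, and we set $\Delta_l=\zeta_l^*-\zeta_l$ and $Y^*=Y+\Delta_lD_lY$. For each fixed $t$, the moment $\E e^{t(|\zeta_l|+|\zeta_l^*|)}$ is bounded in terms of $t$ and $\gamma$.

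Euler's identity gives $(a-m)D_\ii Y^a=\sum_l\zeta_lD_{l\ii}Y^a$. Substitute this into $T_m^{ab}(P)$, and apply the preceding display to each $\zeta_l$, conditionally on the other variables. This gives
\[
(a-m)T_m^{ab}(P)-T_{m+1}^{ab}(P)=\sum_l\E(\mathrm I_l+\mathrm{II}_l),
\]
where
\begin{align*}
\mathrm I_l&=\sum_\ii\left\{P(Y^*)-P(Y)+\Delta_l\,\partial_{D_lY}P(Y^*)\right\}[D_{l\ii}Y^a,D_{l\ii}Y^b],\\
\mathrm{II}_l&=\sum_\ii\partial_{D_lY}P(Y^*)[D_{l\ii}Y^a,D_\ii Y^b].
\end{align*}

First work on $\cE$, where $\|D_lY\|_\infty\le q\lambda$. By \eqref{c2} and \eqref{c3},
\[
|\mathrm I_l|\le C\lambda e^{C|\Delta_l|}\sum_\ii\left\{R(Y)[D_{l\ii}Y^a]+R(Y)[D_{l\ii}Y^b]\right\}.
\]
For the second term, expand $D_{l\ii}Y^a$ in the standard basis. With $v_{kl}=\sum_\ii(D_{l\ii}Y_k^a)\,D_\ii Y^b$, we have $\mathrm{II}_l=\sum_k\partial_{D_lY}P(Y^*)[e_k,v_{kl}]$. By \eqref{c1} and \eqref{c2},
\[
|\mathrm{II}_l|\le\lambda e^{C|\Delta_l|}R(Y)[D_lY]+\lambda^{-1}\sum_kR_k(Y)[v_{kl}].
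\]
Since $\|sM_k^{a,m}\|\le\lambda$ and $R_k(Y)\succeq0$,
\[
\sum_lR_k(Y)[v_{kl}]\le\lambda^2\sum_\ii R_k(Y)[D_\ii Y^b].
\]

The weights $e^{C|\Delta_l|}$ can be removed as follows. Let $U$ be a random vector that does not depend on $(\zeta_l,\zeta_l^*)$, and let $Y^0$ be $Y$ with $\zeta_l$ set to 0. The event $\{\|D_lY\|_\infty\le q\}$ contains $\cE$ and does not involve $\zeta_l$. On this event, $R(Y)[U]$ and $R(Y^0)[U]$ agree to within a factor $e^{c_0q|\zeta_l|}$. Integrating over $(\zeta_l,\zeta_l^*)$ therefore yields
\[
\E\left\{e^{C|\Delta_l|}R(Y)[U]\,1_\cE\right\}\le C\,\E R(Y)[U].
\]
Apply this with $U=D_{l\ii}Y^a$, $D_{l\ii}Y^b$ and $D_lY$, and use $R[D_lY]\le q\sum_aR[D_lY^a]$. We obtain $\sum_l\E\{(|\mathrm I_l|+|\mathrm{II}_l|)1_\cE\}\le C\lambda S(R)$.

Off $\cE$, use the bound $|\partial_xP[v,y]|\le c_0|x||v||y|$, which follows from \eqref{c2}--\eqref{c3}. We have $\sum_\ii\E|D_\ii Y^a|^2\le Cs^2d$ for each length of $\ii$. H\"older's inequality, \eqref{hyper} and the Cauchy--Schwarz inequality then give
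\[
\sum_l(\|\mathrm I_l\|_{L_2}+\|\mathrm{II}_l\|_{L_2})\le Cs^3d^{3/2}.
\]
The contribution of $\cE^c$ is thus at most $Cs^3d^{3/2}e^{-6L}\le Cs^3\theta^6$, by Lemma \ref{lem:event}. This proves \eqref{tri}.

Now solve the triangular system. If $a>b$, iteration of \eqref{tri} ends at $T_{b+1}^{ab}=0$. The case $a<b$ is symmetric, and for $a=b$ the iteration ends at $T_a^{aa}$. Hence
\begin{equation}\label{solved}
T_1^{ab}(P)=\mathcal O\quad(a\ne b),\qquad T_m^{aa}(P)=\frac{a!}{(a-m)!}\E\langle\Cov(Y^a),P(Y)\rangle+\mathcal O.
\end{equation}
Take $P=G$, and recall that $\sum_a\Cov(Y^a)=s^2\Sigma$ and $S(R)\le c_0S(G)<\infty$. For small $\varepsilon$, the term $C\lambda S(R)$ can be absorbed, and
\begin{equation}\label{absorb}
S(R)\le Cs^2\E\langle\Sigma,G(Y)\rangle+Cs^3\theta^6.
\end{equation}
Finally, the same resampling identity gives
\[
a\,\E\{(Y^a)^\T\nabla\varphi(Y)\}=\sum_l\E\nabla^2\varphi(Y^*)[D_lY^a,D_lY]=\sum_bT_1^{ab}(\nabla^2\varphi)+\mathcal O,
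\]
where the error is bounded exactly as $\mathrm I_l$ was. Divide by $a$, sum over $a$, and apply \eqref{solved} with $P=\nabla^2\varphi$, followed by \eqref{absorb}.
\end{proof}

\subsection{Two controlled functions}\label{sec:soft}

For $z\in\R^d$, put $z_0=0$ and $p_j(z)=e^{z_j}/\sum_{i=0}^de^{z_i}$, $0\le j\le d$. Write $p=(p_1,\dots,p_d)^\T$.

The first example is the convex function $\Psi=-\log p_0$. Here $\nabla\Psi=p$, and $\nabla^2\Psi[y]$ is the variance of $(y_0,\dots,y_d)$, with $y_0=0$, under the weights $p_j$. If $\bar y$ is the corresponding mean, then $\partial_k\nabla^2\Psi[y]=p_k\{(y_k-\bar y)^2-\nabla^2\Psi[y]\}$. So $\nabla^2\Psi$ is controlled by
\[
R_k[y]=p_k\sum_{j=0}^dp_j(y_k-y_j)^2,
\]
and $R\preceq2\nabla^2\Psi$. Lemma \ref{lem:stein} therefore applies to any translate of $\Psi$, with $G$ equal to its Hessian. Because $\Sigma$ is a correlation matrix,
\begin{equation}\label{trace}
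p_0(1-p_0)\le\langle\Sigma,\nabla^2\Psi\rangle=1-p_0-\Sigma[p]\le1.
\end{equation}

For the second example, fix a normal vector $V$ in $\R^d$, with any mean and covariance. For a word $J=j_1\cdots j_w$ in the alphabet $\{0,\dots,d\}$, let
\[
f_J(z)=\E(p_{j_1}\cdots p_{j_w})(z+V).
\]
Each $p_j$ is log-concave, so $f_J$ is log-concave (Pr\'ekopa, 1973). Define $\alpha_J=\nabla\log f_J$, $H_J=-\nabla^2\log f_J\succeq0$, and
\[
G_J=f_J(\alpha_J\alpha_J^\T+H_J)=2f_J\alpha_J\alpha_J^\T-\nabla^2f_J.
\]
Then $-G_J\preceq\nabla^2f_J\preceq G_J$.

\begin{lemma}\label{lem:soft}
Let $G=\sum_{j=1}^dG_{0j}$. The functions $\nabla^2f_0$ and $G$ are controlled by a common family $(R_k)$ with $R\preceq c_0G$. Moreover, $\langle\Sigma,G\rangle\le11\sum_{j=1}^df_{0j}$.
\end{lemma}

\begin{proof}
Fix a word $J$ of length $w$, and drop the subscript $J$ from $f,\alpha,H$. Let $n_k$ be the number of times that $k$ occurs in $J$. Put $\pi_k=f_{Jk}/f$, so that $\sum_{k=0}^d\pi_k=1$, and let $\pi=(\pi_1,\dots,\pi_d)^\T$. For $k\ge1$,
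\begin{equation}\label{der}
\partial_kf=n_kf-wf_{Jk},\qquad\alpha_k=n_k-w\pi_k,\qquad H[x,e_k]=w\,\partial_x\pi_k.
\end{equation}
Let $\tilde\E$ denote expectation over $V$, reweighted by $p_{j_1}\cdots p_{j_w}/f$. Then $\tilde\E p=\pi$, and differentiating twice gives
\[
H=w\tilde\E\{\diag(p)-pp^\T\}-w^2\widetilde\Cov(p)\preceq wQ,\qquad Q=\diag(\pi)-\pi\pi^\T.
\]
Since $0\preceq H\preceq wQ$, we have $HQ^{-1}H\preceq wH$. Also $Q^{-1}=\diag(\pi)^{-1}+\pi_0^{-1}\1\1^\T$. By \eqref{der},
\[
\mathcal I:=\sum_{k=0}^d\frac{\nabla\pi_k\nabla\pi_k^\T}{\pi_k}=w^{-2}HQ^{-1}H\preceq H.
\]
Using $\alpha_{Jk}=\alpha+\nabla\log\pi_k$ and $\sum_{k=0}^df_{Jk}=f$, we conclude that
\begin{equation}\label{refine}
\sum_{k=0}^dG_{Jk}=G_J+2f\mathcal I\preceq3G_J.
\end{equation}

Define $R_k^J=(n_k+\pi_k)G_J+G_{Jk}$ for $k\in[d]$. By \eqref{refine}, $\sum_kR_k^J\preceq(w+4)G_J$. We now verify \eqref{c1} for $G_J$, writing $r(x,y)=(R_k^J[x]R_k^J[y])^{1/2}$. From \eqref{der},
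\[
|\partial_k\nabla^2f[x,y]|\le w\,r(x,y),\qquad|\alpha_k|\le w(n_k+\pi_k).
\]
Furthermore, $fH[x,e_k]=w(f_{Jk}\alpha_{Jk}^\T x-\pi_kf\alpha^\T x)$, so that
\[
|fH[x,e_k]\,\alpha^\T y|\le w(G_{Jk}[x]\,\pi_kG_J[y])^{1/2}+w\pi_k(G_J[x]G_J[y])^{1/2}\le2w\,r(x,y).
\]
The derivatives of $B=f\alpha\alpha^\T$ are
\begin{align*}
\partial_xB[e_k,y]&=\alpha_k\nabla^2f[x,y]-fH[x,e_k]\,\alpha^\T y,\\
\partial_kB[y]&=\alpha_kB[y]-2fH[y,e_k]\,\alpha^\T y.
\end{align*}
They are bounded by $3w\,r(x,y)$ and $5w\,r(y,y)$, respectively. Hence $G_J=2B-\nabla^2f$ satisfies \eqref{c1} with the family $(11wR_k^J)$.

In particular, $|\partial_xG_J[y]|\le11w(w+4)\|x\|_\infty G_J[y]$ for every word. Integrating along a segment gives the first property in \eqref{c2} for $G_J$ when $w\le3$. The same property holds for $\pi_k$, because $\nabla\log\pi_k=\alpha_{Jk}-\alpha$ and $\|\alpha_J\|_1\le2w$. It therefore holds for $R_k^J$ when $w=2$.

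Set $R_k=22\sum_{j=1}^dR_k^{0j}$. Then $R\preceq132\,G$, and $G$ satisfies \eqref{c1} by the Cauchy--Schwarz inequality. So does $\nabla^2f_0$, since $\partial_k\nabla^2f_0=-\nabla^2f_{0k}$ and $G_{0k}\preceq R_k$. Finally, for $J=0j$ we have $\|\alpha\|_1\le3$ and $H\preceq2\diag(\pi)$. This gives $G_{0j}[x]\le11f_{0j}\|x\|_\infty^2$ and $\langle\Sigma,G_{0j}\rangle\le11f_{0j}$. As $\sum_jf_{0j}\le1$, the remaining assertions follow.
\end{proof}

\subsection{A Gaussian boundary estimate}

\begin{lemma}\label{lem:ridge}
Suppose that $\Sigma$ is nonsingular. Let $\Phi(y)=\P(Z\le y)$ and $\psi=\sum_k\partial_k\Phi$. For all $y\in\R^d$ and $\Lambda\ge1$,
\[
-\langle\Sigma,\nabla^2\psi(y)\rangle\le\psi(y)+9\Lambda^3\{\Phi(y+\1/\Lambda)-\Phi(y)\}+d^2e^{-\Lambda^2/4}.
\]
\end{lemma}

\begin{proof}
With $\phi$ the standard normal density,
\[
\partial_j\Phi(y)=\phi(y_j)\,\P(Z_k-\Sigma_{jk}Z_j\le y_k-\Sigma_{jk}y_j\text{ for all }k\ne j).
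\]
Moving $y$ along the $j$-th column of $\Sigma$ changes only the first factor, so $\sum_k\Sigma_{jk}\partial_{jk}\Phi=-y_j\partial_j\Phi$. Sum this over $j$ and differentiate in the direction $\1$ to get $-\langle\Sigma,\nabla^2\psi\rangle=\psi+y^\T\nabla\psi$. The same identity gives
\[
y^\T\nabla\psi=-\sum_jy_j^2\partial_j\Phi+\sum_{j<k}(1-\Sigma_{jk})(y_j+y_k)\partial_{jk}\Phi.
\]
The first sum is nonnegative, so it remains to bound the second.

Write $Z_k=v_k^\T\Gamma$, where $\Gamma$ is standard normal in $\R^d$ and the $v_k$ are linearly independent unit vectors. Let $\mathcal A=\{z:v_k^\T z\le y_k\text{ for all }k\}$, and let $\mathcal A_{jk}$ be the face on which constraints $j$ and $k$ are equalities. Let $m_{jk}$ be the integral of the density of $\Gamma$ over $\mathcal A_{jk}$, with respect to $(d-2)$-dimensional measure. Let $\omega_{jk}$ be the angle between $v_j$ and $v_k$, and let $z_{jk}$ be the common projection of the points of $\mathcal A_{jk}$ onto the span of $v_j,v_k$. Then
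\[
\partial_{jk}\Phi=\frac{m_{jk}}{\sin\omega_{jk}},\qquad|y_j+y_k|\le2\cos(\omega_{jk}/2)|z_{jk}|,\qquad m_{jk}\le\frac{e^{-|z_{jk}|^2/2}}{2\pi}.
\]
Thus the $(j,k)$ term is at most $\omega_{jk}|z_{jk}|m_{jk}$. If $|z_{jk}|>\Lambda$, this is at most $e^{-\Lambda^2/4}$.

If $|z_{jk}|\le\Lambda$, consider the set of points $z+x$, where $z\in\mathcal A_{jk}$, $|x|\le1/\Lambda$, and $x$ is a combination of $v_j$ and $v_k$ with positive coefficients. The vectors $x$ fill a planar sector of area $\omega_{jk}/(2\Lambda^2)$, and the density at $z+x$ is at least $e^{-3/2}$ times the density at $z$. So this set has probability at least $e^{-3/2}\omega_{jk}m_{jk}/(2\Lambda^2)$. These sets are disjoint, because $z$ is the point of $\mathcal A$ nearest to $z+x$, and $x$ determines $\{j,k\}$. They lie outside $\mathcal A$ and inside the polyhedron with thresholds $y+\1/\Lambda$. Summing over $j<k$ and using $2e^{3/2}<9$ completes the proof.
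\end{proof}

\subsection{Completion of the proof}

Decrease $\varepsilon$ so that $C\varepsilon\le1/2$, where $C$ is the constant in \eqref{stein}, and set $\beta=\varepsilon/\eta\le1/\theta$. Our goal is the bound $C\eta L^{3/2}\log(e/\theta)$. This is trivial unless $\beta\ge\sqrt L$, which we now assume. For $0\le r\le1$, define
\[
U_{r,u}(x)=\beta\,\E\{p_0(1-p_0)\}\big(\beta(x+\sqrt rZ-u)\big),
\]
and take $Z$ independent of $F$.

\medskip\noindent\emph{Step 1: anti-concentration.} We show that
\begin{equation}\label{anti}
\E U_{r,u}(\sqrt{1-r}\,F)\le C\sqrt L\qquad\text{for all }r,u.
\end{equation}
Apply Lemma \ref{lem:stein} to $\Psi$ with $s=\sqrt L$. By convexity, $y^\T\nabla\Psi(y)\ge\max_k(y_k)_+-\log(d+1)$. Together with the upper bound in \eqref{trace}, this gives $\E\max_k(F_k)_+\le C\sqrt L$. Next, apply the lemma to $\Psi(\cdot+z)$, for any $z\in\R^d$ and $\beta/\sqrt2\le s\le\beta$. The lower bound in \eqref{trace} gives
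\[
s^2\,\E\{p_0(1-p_0)\}(sF+z)\le2s\,\E\{F^\T p(sF+z)\}+C\le Cs\sqrt L.
\]
Conditioning on $Z$ proves \eqref{anti} for $r\le1/2$. The last display also holds with $Z$ in place of $F$, by Gaussian integration by parts and $\E\max_k(Z_k)_+\le\sqrt{2L}$. Conditioning on $F$ then proves \eqref{anti} for $r\ge1/2$.

\medskip\noindent\emph{Step 2: the trace of $G$.} Let $f_J$ and $G$ be as in Lemma \ref{lem:soft}, with $V=\beta(\sqrt rZ-u)$, and let $Y=\beta\sqrt{1-r}\,F$. We show that
\begin{equation}\label{traceG}
\beta^3\E\langle\Sigma,G(Y)\rangle\le C\sqrt L\,\min(\beta^2,L/r).
\end{equation}
Note that $U_{r,u}(x)=\beta\sum_{j\ge1}f_{0j}(\beta x)$. The bound $C\sqrt L\beta^2$ follows from Lemma \ref{lem:soft} and \eqref{anti}, so assume that $r\ge L/\beta^2\ge\theta^2$. By the definition of $G$, with the $f_{0j}$ and $\alpha_{0j}$ evaluated at $\beta x$,
\begin{equation}\label{split}
\beta^3\langle\Sigma,G(\beta x)\rangle=2\beta^3\sum_{j=1}^df_{0j}\Sigma[\alpha_{0j}]-\langle\Sigma,\nabla^2U_{r,u}(x)\rangle.
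\end{equation}

Write $Z=\Sigma^{1/2}\Gamma$ with $\Gamma$ standard normal. Under the law reweighted by $p_0p_j/f_{0j}\le1/f_{0j}$, the mean of $\Gamma$ is $\mu=\beta\sqrt r\,\Sigma^{1/2}\alpha_{0j}$. Jensen's inequality gives $e^{|\mu|^2}\le\E e^{\mu^\T\Gamma}/f_{0j}$, that is, $|\mu|^2\le2\log(1/f_{0j})$. Since $t\log(1/t)\le Lt+e^{-L}$ and $\beta de^{-L}\le1$, the first term on the right of \eqref{split} is at most $4\{LU_{r,u}(x)+1\}/r$.

For the second term, let $\chi_0,\dots,\chi_d$ be independent standard Gumbel variables and put $\xi_k=(\chi_0-\chi_k)/\beta$. Then $p_0(\beta x)=\P(x\le\xi)$. Replacing $x$ by $x-t\1$ and differentiating in $t$ shows that, for nonsingular $\Sigma$,
\[
U_{r,u}(x)=r^{-1/2}\,\E\psi\{(u+\xi-x)/\sqrt r\}.
\]
Average Lemma \ref{lem:ridge} over $\xi$, with $\Lambda^2=8L$, to obtain
\[
-\langle\Sigma,\nabla^2U_{r,u}(x)\rangle\le\frac{U_{r,u}(x)}r+\frac{9\Lambda^3}{r^{3/2}}\int_0^{\sqrt r/\Lambda}U_{r,u+t\1}(x)\,dt+\frac{\theta^2}{r^{3/2}}.
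\]
Both sides are continuous in $\Sigma$, so this holds for singular correlation matrices as well. Substituting $x=\sqrt{1-r}\,F$ and using \eqref{anti} proves \eqref{traceG}.

\medskip\noindent\emph{Step 3: interpolation.} Let $h(r)=\E p_0\{\beta(\sqrt{1-r}\,F+\sqrt rZ-u)\}$. In the notation of Step 2, Gaussian integration by parts gives, for $0<r<1$,
\[
h'(r)=\frac{\beta^2(1-r)\,\E\langle\Sigma,\nabla^2f_0(Y)\rangle-\E\{Y^\T\nabla f_0(Y)\}}{2(1-r)}.
\]
Lemmas \ref{lem:stein} and \ref{lem:soft}, with $s=\beta\sqrt{1-r}$, and \eqref{traceG} imply that $|h'(r)|\le C\eta\sqrt L\min(\beta^2,L/r)+C\theta^3$. Integrating over $r$,
\begin{equation}\label{softbd}
\left|\E p_0\{\beta(F-u)\}-\E p_0\{\beta(Z-u)\}\right|\le C\eta L^{3/2}\log(e/\theta)\qquad\text{for all }u.
\end{equation}
To remove the smoothing, let $t=L/\beta$. Since $de^{-L}\le\theta$,
\[
1\{x\le u-t\1\}-\theta\le p_0\{\beta(x-u)\}\le1\{x\le u+t\1\}+\theta.
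\]
By \eqref{naz}, replacing $p_0$ with the indicator in \eqref{softbd} costs at most $Ct\sqrt L+2\theta\le C\eta L^{3/2}$. The theorem follows from the definition of $\eta$.\qed

\section{Proof of Theorem \ref{thm:gauss}}\label{app:gauss}

Write $g_i=N^{-1/2}\sum_{t=1}^Ng_{(i,t)}$, with independent standard normal variables $g_{(i,t)}$. In the new variables, $I_a(A_k^a)$ has the coefficient array $N^{-a/2}A_k^a(i_1,\dots,i_a)$, indexed by $((i_1,t_1),\dots,(i_a,t_a))$. This array has the same norm $\|\cdot\|_\flat$ as $A_k^a$, and its slices have Euclidean norm at most $N^{-1/2}$.

Set to zero every entry for which two of $t_1,\dots,t_a$ coincide. This changes the array by $O(N^{-1/2})$ in Euclidean norm, and it turns the Wiener integral into a polynomial of the form \eqref{poly}. After standardizing, we obtain multilinear vectors $F^{(N)}$ that converge to $F$ in $L_2$, with parameters $\delta_N\to\delta$ and $\tau_N\to0$. Apply Theorem \ref{thm:main} and let $N\to\infty$. The bound passes to the limit because $Z$ assigns no mass to the boundary of a rectangle.\qed

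\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

Let $m=\lfloor\sqrt d\rfloor$ and $\ell=\log m$. By decreasing $\delta$, we may assume that $\delta\le\ell^{-(q+1)/2}/2$. Let $W=\mathrm{He}_q(g)/\sqrt{q!}$, where $\mathrm{He}_q$ is the monic Hermite polynomial. Take independent copies $W_l$ and $W_{k,t}$ of $W$, and define
\[
F_{kl}=\sqrt{1-\delta^2}\;N^{-1/2}\sum_{t=1}^NW_{k,t}+\delta W_l,\qquad k,l\in[m].
\]
Repeat one coordinate as needed to reach dimension $d$. The coefficient arrays are diagonal, so their norms $\|\cdot\|_\flat$ are at most $\delta$ when $N\ge\delta^{-2}$.

Let $M$ and $M'$ be independent maxima of $m$ independent standard normal variables. Put $W^*=\max_lW_l$ and $\delta'=\delta/\sqrt{1-\delta^2}\le2\delta$. After division by $\sqrt{1-\delta^2}$, the maximum of $Z$ has the law of $M+\delta'M'$. The maximum of $F$, scaled in the same way, converges in law to $M+\delta'W^*$ as $N\to\infty$, with $M$ independent of $W^*$.

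Let $\Theta$ be the distribution function of $M$, and define $x_0$ by $\P(g>x_0)=1/m$. By \eqref{naz}, $\Theta'\le C\sqrt\ell$ everywhere. For large $m$, the formula $\Theta'(x)=m\phi(x)\P(g\le x)^{m-1}$ and Mills' ratio show that $\Theta'\ge c\sqrt\ell$ on $[x_0-\ell^{-1/2},x_0]$. Also, $\P(W^*\ge c\ell^{q/2})\ge1/2$ for large $m$, while $\E(W^*)_-\le1$ and $\E|M'|\le C\sqrt\ell$. Therefore
\begin{align*}
\Theta(x_0)-\E\Theta(x_0-\delta'W^*)&\ge c\,\delta\ell^{(q+1)/2}-C\delta\sqrt\ell,\\
|\Theta(x_0)-\E\Theta(x_0-\delta'M')|&\le C\delta\ell.
\end{align*}
Since $(q+1)/2>1$, the two distribution functions differ at $x_0$ by at least $c\,\delta\ell^{(q+1)/2}$ when $d\ge d_0$. Taking $N$ large finishes the proof.\qed

\section{Proof of Proposition \ref{prop:test}}\label{app:test}

Put $L=\log(ed/\delta)$. We may assume that $\delta L^2$ is smaller than a fixed constant, since otherwise the bound is trivial. Because $\delta\ge n^{-1/2}$, we then have $L\le n$. Under $H_0$, $T_k=F_k\sigma^2/\hat\sigma^2$, where $F$ is of the form \eqref{poly} with $\zeta=\epsilon/\sigma$, $q=2$ and $\theta=\delta/\sqrt2$. Theorem \ref{thm:main} gives $\rho(F)\le C\delta L^2\log(e/\delta)$.

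By Bernstein's inequality, $|\hat\sigma^2/\sigma^2-1|\le C\sqrt{L/n}\le C\delta\sqrt L\le1/2$ outside an event of probability $2e^{-L}$. For $|t|\le2\sqrt L$, the factor $\sigma^2/\hat\sigma^2$ therefore moves the threshold by at most $C\delta L$. By \eqref{naz}, this costs $C\delta L^{3/2}$. The range $|t|>2\sqrt L$ follows by monotonicity, because $\P(\max_k|Z_k|\ge2\sqrt L)\le\delta$.\qed

\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Aronow, P.M. and Lopatto, P. (2026). Optimal central limit theorem for bounded random variables in high dimensions. arXiv:2609.07067.
\item Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143.
\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41.
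\item Chernozhukov, V., Chetverikov, D. and Kato, K. (2017). Detailed proof of Nazarov's inequality. arXiv:1711.10696.
\item Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2022). Improved central limit theorem and bootstrap approximations in high dimensions. \emph{Ann. Statist.} 50.
\item Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.
\item Chernozhukov, V., Chetverikov, D. and Koike, Y. (2023). Nearly optimal central limit theorem and bootstrap approximations in high dimensions. \emph{Ann. Appl. Probab.} 33.
\item De, A. and Servedio, R.A. (2014). Efficient deterministic approximate counting for low-degree polynomial threshold functions. \emph{Proc. 46th STOC}.
\item de la Pe\~na, V.H. and Montgomery-Smith, S.J. (1995). Decoupling inequalities for the tail probabilities of multivariate $U$-statistics. \emph{Ann. Probab.} 23.
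\item Dicker, L.H. and Erdogdu, M.A. (2015). Flexible results for quadratic forms with applications to variance components estimation. arXiv preprint.
\item Fang, X. and Koike, Y. (2021). High-dimensional central limit theorems by Stein's method. \emph{Ann. Appl. Probab.} 31.
\item Fang, X., Koike, Y., Liu, S.-H. and Zhao, Y.-K. (2023). High-dimensional central limit theorems by Stein's method in the degenerate case. arXiv:2305.17365.
\item Gao, Z. and Zhang, W. (2026). Cubic-root Gaussian approximation under unrestricted covariance. arXiv:2608.30221.
\item Goldstein, L. and Reinert, G. (1997). Stein's method and the zero bias transformation with application to simple random sampling. \emph{Ann. Appl. Probab.} 7.
\item Haagerup, U. and Pisier, G. (1993). Bounded linear operators between $C^*$-algebras. \emph{Duke Math. J.} 71.
\item Haseman, J.K. and Elston, R.C. (1972). The investigation of linkage between a quantitative trait and a marker locus. \emph{Behav. Genet.} 2.
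\item Koike, Y. (2019). Gaussian approximation of maxima of Wiener functionals and its application to high-frequency data. \emph{Ann. Statist.} 47.
\item Koike, Y. (2023). High-dimensional central limit theorems for homogeneous sums. \emph{J. Theoret. Probab.} 36.
\item Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.
\item Lopes, M.E. and Masini, R. (2026). High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.
\item Nazarov, F. (2003). On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure. \emph{Lecture Notes in Math.} 1807.
\item Nualart, D. and Peccati, G. (2005). Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.} 33.
\item Pisier, G. (2003). \emph{Introduction to Operator Space Theory}. Cambridge University Press.
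\item Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34.
\item Reinert, G. and R\"ollin, A. (2009). Multivariate normal approximation with Stein's method of exchangeable pairs under a general linearity condition. \emph{Ann. Probab.} 37.
\item Su, Z.-Y. and Sun, X. (2026). Optimal high-dimensional martingale CLTs over rectangles. arXiv:2611.27929.
\end{list}

\end{document}
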